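\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{problem*}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\card}[1]{\lvert#1\rvert}

\title{On the Connectivity Left by Deleting the Edges of a Path}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We prove that any two vertices of a $(k+2)$-connected graph are joined by a path whose edges can be deleted so that a $k$-connected graph remains. The bound $k+2$ is best possible for every $k$, and it replaces the bound $k^2+k+2$. The result is the vertex-connectivity analogue of a theorem of Okamura from 1984. We derive it from a statement on mixed connectivity: if a graph on more than $k$ vertices cannot be disconnected by deleting at most $k-1$ vertices and at most two edges, then every edge lies on a cycle whose edges can be deleted so that a $k$-connected graph remains. This extends a theorem of Lemos and Oxley from $k=2$ to all $k$.
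\end{abstract}

\section{Introduction}
\label{sec:introduction}

How much connectivity does a graph lose when a path between two prescribed vertices is taken out? For edge-connectivity the answer is classical. Okamura~\cite{Oka84} proved that any two vertices of a $(k+2)$-edge-connected graph are joined by a path $P$ such that $G-E(P)$ is $k$-edge-connected, see also Mader~\cite{Mad85}. In digraphs a loss of one suffices, \textit{cf.}~\cite{Mad81}. For vertex-connectivity, Lov\'asz~\cite{Lov75} asked in 1975 whether high connectivity guarantees a path $P$ between the two vertices such that $G-V(P)$ is $k$-connected, see~\cite{Tut63,CGY03,Kri01} for $k\leq 2$. Kriesell proposed the variant in which the path is induced and only its edges are deleted. Kawarabayashi, Lee, Reed and Wollan~\cite{KLRW08} proved that connectivity $O(k^4)$ is enough for this variant. In particular, the following problem is well posed. We refer to it as the \emph{removable path problem}.

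\begin{problem*}
Determine the least integer $g(k)$ such that any two vertices of a $g(k)$-connected graph $G$ are joined by a path $P$ for which $G-E(P)$ is $k$-connected.
\end{problem*}

The best bounds we know of come from rigidity theory. Garamv\"olgyi, Jord\'an, Kir\'aly and Vill\'anyi~\cite{GJKV25} showed that a whole spanning tree can be removed from a $(k^2+3k+5)$-connected graph while keeping it $k$-connected. Bai, Bang-Jensen and Yan~\cite{BBY26} recently lowered this to $k^2+k+2$, which is optimal for the rigidity statement behind their proof. To our knowledge the exact value of $g(k)$ was known only for $k\leq 2$. The case $k=1$ is covered by Okamura's theorem. The case $k=2$ follows from a theorem of Lemos and Oxley~\cite{LO03}: if a graph remains $2$-connected after the deletion of any two edges, then each edge lies on a cycle $Z$ such that $G-E(Z)$ is $2$-connected.

Sharp results for all $k$ are available when the position of the deleted subgraph is not prescribed. Mader~\cite{Mad74} found a removable cycle in every $k$-connected simple graph of minimum degree at least $k+2$. Clay and Jord\'an~\cite{CJ26} and Liu and Ning~\cite{LN26} found removable trees and forests of a given shape. For prescribed ends there are also results on dense graphs, \textit{cf.}~\cite{TT26}.

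Our main contribution is that $g(k)=k+2$ for every $k\geq 1$. We obtain this by extending the above statement of Lemos and Oxley to all $k$: if $G$ remains $k$-connected after the deletion of any two edges, then each edge lies on a cycle $Z$ such that $G-E(Z)$ is $k$-connected. Our paths need not be induced, so we make no claim about the induced variant treated in~\cite{KLRW08}.

The hypothesis is a condition on mixed connectivity in the sense of Beineke and Harary~\cite{BH67}, and our starting point is the work of Johann, Krumke and Streicher~\cite{JKS19} on that notion. They prove that if $(k-1,2)$ is a connectivity pair for $s$ and $t$, then the edges of some $s$-$t$ path can be deleted so that $k$ internally disjoint $s$-$t$ paths remain. Their idea is to let the start of the deleted path move, to record its position in the cut condition, and to choose the internally disjoint paths anew after each step. We let both ends move, and we protect the disjoint paths of all vertices at once. This allows us to reroute the path inside a minimal set with too few neighbors, by applying the theorem for $k-1$ to that set. A rerouting may create new sets of this kind, and the core of the proof is to show that all of them can nevertheless be eliminated. Working inside a minimal tight set goes back to Lov\'asz's proof of the branching theorem~\cite{Lov76}, and our counting on crossing separators is that of Mader~\cite{Mad71}.

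\paragraph*{Outline} Section~\ref{sec:preliminaries} fixes notation. Section~\ref{sec:foundations} introduces the mixed connectivity condition and gives the lower bound. In Section~\ref{sec:rooted} we prove a rooted theorem for paths with movable ends, and in Section~\ref{sec:main} we deduce the main result. Section~\ref{sec:conclusion} lists open problems.

\section{Preliminaries}
\label{sec:preliminaries}

Graphs are finite and loopless. Parallel edges are allowed, and two of them form a cycle. A path may consist of a single vertex. For vertex sets $R$ and $B$, an \emph{$R$-$B$ path} is a path whose first vertex lies in $R$ and whose last vertex lies in $B$, with no condition on its other vertices. An edge lies \emph{inside} a vertex set $A$ if both its ends are in $A$, and it \emph{leaves} $A$ if exactly one end is in $A$.

A set $X\subseteq V(H)$ is a \emph{separator} of the graph $H$ if $H-X$ has at least two components. The graph is \emph{$k$-connected} if it has more than $k$ vertices and no separator with fewer than $k$ elements. Thus every non-empty graph is $0$-connected.

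For $A\subseteq V(H)$ let $N_H(A)$ be the set of vertices outside $A$ with a neighbor in $A$. We put $N_H[A]=A\cup N_H(A)$ and $\nu_H(A)=\card{N_H(A)}$. If $A\neq\emptyset$ and $N_H[A]\neq V(H)$, then $N_H(A)$ is a separator. We need two standard inequalities.

\begin{lemma}
\label{lem:inequalities}
For all vertex sets $A$ and $W$ of a graph $H$,
\begin{align}
\nu_H(A)+\nu_H(W)&\geq \nu_H(A\cap W)+\nu_H(A\cup W),\label{eq:sub}\\
\nu_H(A)+\nu_H(W)&\geq \nu_H(A\setminus N_H[W])+\nu_H(W\setminus N_H[A]).\label{eq:posi}
\end{align}
\end{lemma}
\begin{proof}
We omit the subscript. Inequality~\eqref{eq:sub} follows from $N[A\cup W]=N[A]\cup N[W]$ and $N[A\cap W]\subseteq N[A]\cap N[W]$. For~\eqref{eq:posi}, note that $N(A\setminus N[W])$ is contained in $(N(A)\setminus W)\cup(N(W)\cap A)$, and that $N(W\setminus N[A])$ is contained in $(N(W)\setminus A)\cup(N(A)\cap W)$. The sizes of these four sets add up to $\nu(A)+\nu(W)$.
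\end{proof}

We call $H$ \emph{$j$-attached on} $S\subseteq V(H)$ if $\nu_H(A)\geq j$ for every non-empty $A\subseteq S$. By Menger's Theorem this says that each $v\in S$ is joined to $V(H)\setminus S$ by $j$ paths that pairwise share only $v$. The property depends only on the edges with an end in $S$, and adding edges preserves it.

\section{Resilient Graphs and Foundations of the Removable Path Problem}
\label{sec:foundations}

In this section we define the class of graphs for which we prove the main result. We then reduce paths to cycles and show that connectivity $k+1$ is not sufficient.

\begin{definition}[Removable Paths and Cycles]
A path or cycle $P$ in a graph $G$ is \emph{$k$-removable} if $G-E(P)$ is $k$-connected.
\end{definition}

\begin{definition}[Resilient Graphs]
Let $k\geq 1$. A graph $G$ is \emph{$k$-resilient} if $G-F$ is $k$-connected for every set $F$ of at most two edges.
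\end{definition}

Deleting a vertex or an edge lowers the connectivity by at most one. This gives the first two parts of the next observation, and the third is immediate from the definition.

\begin{observation}
\label{obs:resilient}
Let $k\geq 1$.
\begin{enumerate}[label=(\roman*),noitemsep]
\item Every $(k+2)$-connected graph is $k$-resilient.
\item If $k\geq 2$ and $G$ is $k$-resilient, then $G-v$ is $(k-1)$-resilient for each vertex $v$.
\item If $G$ is $k$-resilient and $V(G)$ is the disjoint union of $A$, $X$ and $A'$, where $A$ and $A'$ are non-empty and $\card{X}<k$, then at least three edges join $A$ to $A'$.
\end{enumerate}
\end{observation}

The converse of (i) fails. Two large complete graphs sharing exactly $k$ vertices form a $k$-resilient graph of connectivity $k$.

\begin{lemma}
\label{lem:cycles_suffice}
Let $k\geq 1$ and assume that every edge of every $k$-resilient graph lies on a $k$-removable cycle. Then any two vertices of a $k$-resilient graph are joined by a $k$-removable path.
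\end{lemma}
\begin{proof}
Let $s$ and $t$ be vertices of a $k$-resilient graph $G$. If $s=t$, we take the path without edges. Otherwise we add a new edge $e$ between $s$ and $t$. The graph $G+e$ is $k$-resilient, so it has a $k$-removable cycle $Z$ through $e$. Then $P=Z-e$ is an $s$-$t$ path in $G$, and $G-E(P)=(G+e)-E(Z)$.
\end{proof}

The lower bound holds even for graphs of large minimum degree.

\begin{proposition}
\label{prop:lower}
For all $k,\delta\geq 1$ there is a simple $(k+1)$-connected graph of minimum degree at least $\delta$ with two vertices that are not joined by a $k$-removable path.
\end{proposition}
\begin{proof}
Replace every vertex of $K_{k+1,k+1}$ by a clique on $k+\delta+1$ vertices. Attach the $k+1$ edges at the original vertex to distinct vertices of its clique. Deleting at most $k$ vertices of the resulting graph $G$ leaves every clique non-empty and destroys at most $k$ original edges. Since $K_{k+1,k+1}$ is $(k+1)$-edge-connected, $G$ is $(k+1)$-connected.

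Choose $s$ and $t$ in two cliques that replace non-adjacent vertices. Every $s$-$t$ path $P$ passes through a third clique and uses two of the $k+1$ edges leaving it. The ends in this clique of the unused leaving edges form a separator of $G-E(P)$ with at most $k-1$ elements.
\end{proof}

\section{Removable Paths with Movable Ends}
\label{sec:rooted}

We now prove a rooted statement in which the ends of the path may be chosen from two sets $R$ and $B$. Roughly, a vertex set needs one spare edge for entering it and one for leaving it, and it saves one of these for each of the sets $R$ and $B$ that it meets.

\begin{definition}[Demand]
Let $G$ be a graph and $R,B\subseteq V(G)$. The \emph{demand} $d(A)$ of a non-empty set $A\subseteq V(G)$ is $1$ if $A$ meets both $R$ and $B$, it is $2$ if $A$ meets exactly one of them, and it is $3$ otherwise. For $k\geq 0$ we call $A$ \emph{$k$-supplied} in $G$ with respect to $R$ and $B$ if, for every $X\subseteq V(G)\setminus A$ with $\card{X}<k$, at least $d(A)$ edges join $A$ to $V(G)\setminus(A\cup X)$.
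\end{definition}

A $(k+1)$-supplied set is $k$-supplied, and $A$ is $k$-supplied whenever $\nu_G(A)\geq k-1+d(A)$.

\begin{theorem}
\label{thm:rooted}
Let $k\geq 0$, let $G$ be a graph, let $S\subseteq V(G)$ induce a connected subgraph, and let $R,B\subseteq S$ be non-empty. Assume that every non-empty subset of $S$ is $k$-supplied in $G$ with respect to $R$ and $B$. Then $G[S]$ contains an $R$-$B$ path $Q$ such that $G-E(Q)$ is $k$-attached on $S$.
\end{theorem}

The proof is by induction on $k$. We start from a path that works for $j=k-1$ and reroute it inside sets that have only $j$ neighbors left. The following lemma shows that such a step can be checked inside the set in which it takes place.

\begin{lemma}
\label{lem:inside}
Let $H$ be a graph and $C$ a non-empty vertex set with $\nu_H(C)=j$. Let $H'$ arise from $H$ by deleting edges inside $C$, and assume that $H'$ is $j$-attached on $C$. Then
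\[
\nu_{H'}(A)\geq \nu_H(A\cup C)\qquad\text{for every vertex set $A$ that meets $C$.}
\]
In particular, if $H$ is $j$-attached on a set $S\supseteq C$, then so is $H'$.
\end{lemma}
\begin{proof}
We have $\nu_{H'}(C)=j\leq\nu_{H'}(A\cap C)$ and $\nu_{H'}(A\cup C)=\nu_H(A\cup C)$. So the inequality follows from~\eqref{eq:sub} in $H'$. The last statement follows, as a set disjoint from $C$ has the same neighbors in $H$ and $H'$.
\end{proof}

For the next definition and the three lemmas after it we fix a graph $G$, sets $R,B\subseteq V(G)$ and an integer $j\geq 0$. For an $R$-$B$ path $Q$ we write $G_Q=G-E(Q)$.

\begin{definition}[Tight Sets and Moves]
\label{def:move}
A non-empty set $C\subseteq V(G)$ is \emph{tight} for an $R$-$B$ path $Q$ if $\nu_{G_Q}(C)=j$. An $R$-$B$ path $Q'$ arises from $Q$ by a \emph{move at $C$} if
\begin{enumerate}[label=(\roman*),noitemsep]
\item $C$ is tight for $Q$,
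\item $V(Q')\subseteq V(Q)\cup C$ and every edge of $Q'$ that is not on $Q$ lies inside $C$, and
\item $G_Q-E(Q')$ is $j$-attached on $C$.
\end{enumerate}
\end{definition}

The graph $G_Q-E(Q')$ arises from $G_Q$ by deleting edges inside $C$, and it is a spanning subgraph of $G_{Q'}$. Hence Lemma~\ref{lem:inside} gives the following.
\begin{equation}
\label{eq:preserve}
\begin{minipage}{.88\textwidth}
\textit{If $G_Q$ is $j$-attached on $S$ and $Q'$ arises from $Q$ by a move at a subset of $S$, then $G_{Q'}$ is $j$-attached on $S$.}
\end{minipage}
\end{equation}

A move may drop edges from the path, and later moves may depend on these edges. We show that moves within a tight set $W$ never depend on dropped edges that give $W$ new neighbors.

\begin{lemma}
\label{lem:frame}
Let $G_Q$ be $j$-attached on $S$, let $W\subseteq S$ be tight for $Q$, and let $Q'$ arise from $Q$ by a sequence of moves at subsets of $W$. Let $F$ be the set of edges of $G$ between $W$ and $V(G)\setminus N_{G_Q}[W]$, and put $K=G_{Q'}-F$. Then
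\begin{enumerate}[label=(\roman*),noitemsep]
\item $F\subseteq E(Q)$, the graph $K$ contains every edge of $G_Q$ that is not inside $W$, and $N_K(W)=N_{G_Q}(W)$, and
\item $K$ is $j$-attached on $S$.
\end{enumerate}
\end{lemma}
\begin{proof}
By its definition $F$ contains no edge of $G_Q$. Every edge of $Q'$ that is not on $Q$ lies inside $W$. Together these facts give~(i).

Let $Q=Q_0,\dots,Q_r=Q'$ be the sequence of paths and put $K_i=G_{Q_i}-F$. The graph $K_0=G_Q$ is $j$-attached on $S$. Assume that $K_i$ is, and let $Q_{i+1}$ arise by a move at $C\subseteq W$. Since $j\leq\nu_{K_i}(C)\leq\nu_{G_{Q_i}}(C)=j$, we have
\[
N_{G_{Q_i}}(C)=N_{K_i}(C)\subseteq N_{G_Q}[W].
\]
So no edge of $F$ that belongs to $G_{Q_i}$ has an end in $C$. Therefore $K_i-E(Q_{i+1})$ has the same edges at $C$ as $G_{Q_i}-E(Q_{i+1})$, and it is $j$-attached on $C$. It arises from $K_i$ by deleting edges inside $C$, so it is $j$-attached on $S$ by Lemma~\ref{lem:inside}. As it is a spanning subgraph of $K_{i+1}$, statement~(ii) follows by induction.
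\end{proof}

The next lemma supplies the moves. This is where we need the ends to be movable.

\begin{lemma}
\label{lem:one_move}
Assume that Theorem~\ref{thm:rooted} holds for $k=j$. Let $C$ be tight for $Q$, and let $\nu_{G_Q}(A)\geq j+1$ for every non-empty proper subset $A$ of $C$. Assume that every non-empty subset of $C$ is $(j+1)$-supplied in $G$. Then some move at $C$ leads to a path that omits an edge of $Q$ leaving $C$.
\end{lemma}
\begin{proof}
Put $H=G_Q$. The vertex set of a component of $H[C]$ has at most $j$ neighbors in $H$, so $H[C]$ is connected.

Since $C$ is $(j+1)$-supplied and $\nu_H(C)=j$, at least $d(C)$ edges of $G$ join $C$ to $V(G)\setminus N_H[C]$. All of them lie on $Q$. Let $e_1,\dots,e_r$ be the edges of $Q$ leaving $C$, in their order along $Q$. Then $r\geq d(C)$. Put $e=e_1$ if $C$ meets $R$, and $e=e_2$ otherwise. Let $Q_R$ and $Q_B$ be the initial and the final component of $Q-e$, and define
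\[
R'=C\cap\bigl(R\cup V(Q_R)\bigr),\qquad B'=C\cap\bigl(B\cup V(Q_B)\bigr).
\]
If $C$ misses $R$, then $e_1$ lies on $Q_R$. If $C$ misses $B$, then $r\geq d(C)$ gives $e\neq e_r$, so $e_r$ lies on $Q_B$. Hence $R'$ and $B'$ are non-empty.

We check that every non-empty $A\subseteq C$ is $j$-supplied in $H$ with respect to $R'$ and $B'$. The set $C$ has demand $1$ and $j$ neighbors. A proper subset that meets $R'\cup B'$ has demand at most $2$ and at least $j+1$ neighbors. A subset that misses $R'\cup B'$ also misses $R$, $B$ and $V(Q)$. It has demand $3$ in both settings and the same incident edges in $H$ as in $G$, so it is $j$-supplied by assumption.

Theorem~\ref{thm:rooted} for $k=j$ now gives an $R'$-$B'$ path $P$ in $H[C]$ such that $H-E(P)$ is $j$-attached on $C$. The first vertex of $P$ lies in $R$ or on $Q_R$, and its last vertex lies in $B$ or on $Q_B$. So $(Q-e)\cup P$ contains an $R$-$B$ path $Q'$. This path omits $e$. As $H-E(Q')$ contains $H-E(P)$, it arises from $Q$ by a move at $C$.
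\end{proof}

We come to the central lemma, which says that all tight sets in a given region can be eliminated. It includes a bound on their size, which is needed in Section~\ref{sec:main}.

\begin{lemma}
\label{lem:eliminate}
Assume that Theorem~\ref{thm:rooted} holds for $k=j$. Let $m$ be a positive number or $\infty$, and call a vertex set \emph{small} if it has at most $m$ elements. Let $U\subseteq V(G)$ be such that every non-empty small subset of $U$ is $(j+1)$-supplied in $G$. Let $Q$ be an $R$-$B$ path such that $G_Q$ is $j$-attached on $U$. Then some sequence of moves at small subsets of $U$ leads from $Q$ to a path for which no small subset of $U$ is tight.
\end{lemma}
\begin{proof}
We use induction on $\card{U}$, the case $U=\emptyset$ being trivial. Call a path \emph{reachable} if it arises from $Q$ by a possibly empty sequence of moves at small subsets of $U$. By~\eqref{eq:preserve}, $G_{Q'}$ is $j$-attached on $U$ for every reachable $Q'$. So the induction hypothesis applies to every reachable path and every proper subset of $U$, and it again yields a reachable path.

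We replace $Q$ by a reachable path with as few edges not inside $U$ as possible. Moves add only edges inside $U$. Thus from now on we have the following.
\begin{equation}
\label{eq:frozen}
\begin{minipage}{.88\textwidth}
\textit{All reachable paths have the same set of edges not inside $U$.}
\end{minipage}
\end{equation}

\medskip
\noindent\textbf{Claim 1:} \textit{If no small proper subset of $U$ is tight for a reachable path $Q'$, then no small subset of $U$ is tight for $Q'$.}

\smallskip
Otherwise $U$ is small and tight for $Q'$. All its subsets are small, so every non-empty proper subset has at least $j+1$ neighbors in $G_{Q'}$. By Lemma~\ref{lem:one_move}, a move at $U$ drops an edge leaving $U$. This contradicts~\eqref{eq:frozen}.\hfill$\blacksquare$

\medskip
\noindent\textbf{Claim 2:} \textit{If a small proper subset $A$ of $U$ is tight for a reachable path $Q'$, then $U\not\subseteq N_{G_{Q'}}[A]$.}

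\smallskip
Suppose that $U\subseteq N_{G_{Q'}}[A]$, and let $Q''$ be any reachable path. By~\eqref{eq:frozen}, the set $A$ has the same neighbors outside $U$ in $G_{Q''}$ as in $G_{Q'}$. Hence $N_{G_{Q''}}(A)\subseteq N_{G_{Q'}}(A)$, and $A$ is tight for $Q''$. This contradicts the induction hypothesis applied to $A$.\hfill$\blacksquare$

\medskip
Choose $z\in U$ and apply the induction hypothesis to $U\setminus\{z\}$. We obtain a reachable path $Q_1$ for which every small tight subset of $U$ contains $z$. If none of these is a proper subset of $U$, we are done by Claim~1. Otherwise let $W$ be inclusion-maximal among the proper subsets of $U$ that contain $z$ and are tight for $Q_1$. We do not require $W$ to be small.

Apply the induction hypothesis to $Q_1$ and $W$. Moves at small subsets of $W$ lead to a path $Q_2$ for which no small subset of $W$ is tight. By Claim~1 it suffices to show that no small proper subset of $U$ is tight for $Q_2$. Suppose that $A$ is such a set. Note that $A\not\subseteq W$.

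Let $F$ and $K=G_{Q_2}-F$ be given by Lemma~\ref{lem:frame} for the paths $Q_1$ and $Q_2$ and the sets $W\subseteq U$. Then $K$ is $j$-attached on $U$, and $\nu_K(A)=\nu_K(W)=j$. A small subset of $U\setminus W$ avoids $z$, so it is not tight for $Q_1$. Moreover, $K$ contains all edges of $G_{Q_1}$ incident with such a set. Hence
\begin{equation}
\label{eq:outside}
\nu_K(A_0)\geq j+1\qquad\text{for every non-empty small $A_0\subseteq U\setminus W$.}
\end{equation}
In particular $A$ meets $W$. By~\eqref{eq:sub} we get $\nu_K(A\cap W)=\nu_K(A\cup W)=j$. Every edge of $G_{Q_1}$ leaving $A\cup W$ belongs to $K$, so $A\cup W$ is tight for $Q_1$. The maximality of $W$ now gives $A\cup W=U$.

The set $A\cap W$ is a small subset of $W$, so it is not tight for $Q_2$. As it has only $j$ neighbors in $K$, the graph $G_{Q_2}$ contains an edge of $F$ joining a vertex of $A\cap W$ to a vertex $y\notin N_K[W]$. This edge lies on $Q_1$ and not on $Q_2$. By~\eqref{eq:frozen} it lies inside $U=A\cup W$. Thus $y\in A\setminus N_K[W]$, and~\eqref{eq:outside} yields $\nu_K(A\setminus N_K[W])\geq j+1$. From~\eqref{eq:posi} we obtain
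\[
\nu_K(W\setminus N_K[A])\leq j-1.
\]
Since $K$ is $j$-attached on $U$, the set $W\setminus N_K[A]$ must be empty. Therefore $U=A\cup W\subseteq N_K[A]\subseteq N_{G_{Q_2}}[A]$, which contradicts Claim~2.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rooted}]
We use induction on $k$. For $k=0$ any $R$-$B$ path in $G[S]$ will do. Let $k\geq 1$, put $j=k-1$, and assume that the theorem holds for $j$. Every non-empty subset of $S$ is $j$-supplied, so $G[S]$ contains an $R$-$B$ path $Q$ such that $G_Q$ is $j$-attached on $S$. Apply Lemma~\ref{lem:eliminate} with $U=S$ and $m=\infty$. The resulting path $Q'$ lies in $G[S]$, the graph $G_{Q'}$ is $j$-attached on $S$ by~\eqref{eq:preserve}, and no subset of $S$ is tight for $Q'$. Hence $G_{Q'}$ is $k$-attached on $S$.
\end{proof}

\section{Removable Cycles Through a Prescribed Edge}
\label{sec:main}

With Theorem~\ref{thm:rooted} proved, Lemma~\ref{lem:eliminate} is available for every $j$. We use it to prove our main result.

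\begin{theorem}
\label{thm:main}
Let $k\geq 1$ and let $G$ be a $k$-resilient graph. Then every edge of $G$ lies on a $k$-removable cycle, and any two vertices of $G$ are joined by a $k$-removable path.
\end{theorem}

Unlike the rooted problem, this one has no distinguished outside, and a chosen root may itself lie in a separator. We therefore make moves only on the smaller side of a separator, and we use induction on $k$ to find a root that lies in no separator of size $k-1$. The next lemma shows that moves preserve both the connectivity and such a root.

\begin{lemma}
\label{lem:global}
Let $H$ be a $j$-connected graph on $n$ vertices, and let $C$ be a non-empty vertex set with $\nu_H(C)=j$ and $\card{C}\leq (n-j)/2$. Let $H'$ arise from $H$ by deleting edges inside $C$, and assume that $H'$ is $j$-attached on $C$. Then $H'$ is $j$-connected. Further, if a vertex $t\notin C$ lies in no $j$-element separator of $H$, then it lies in no $j$-element separator of $H'$.
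\end{lemma}
\begin{proof}
Let $X$ be a separator of $H'$ with $\card{X}\leq j$. We show that $\card{X}=j$ and that $X\setminus C$ is contained in a $j$-element separator of $H$. This proves both statements.

Partition $V(H)\setminus X$ into non-empty sets $A_1$ and $A_2$ with no edge of $H'$ between them. If one of the two misses $C$, then $X$ is a separator of $H$ and we are done. So let both meet $C$. Put $Y=N_H(C)$ and $D=V(H)\setminus N_H[C]$. Then $\card{D}=n-j-\card{C}\geq\card{C}$.

We have $N_{H'}(A_1\cap C)\subseteq (X\cap C)\cup(Y\setminus A_2)$, and this neighborhood has at least $j=\card{Y}$ elements. Hence $\card{Y\cap A_2}\leq\card{X\cap C}$, and in the same way $\card{Y\cap A_1}\leq \card{X\cap C}$. If $D\subseteq X$, then
\[
\card{D}+\card{X\cap C}\leq j-\card{X\cap Y}=\card{Y\cap A_1}+\card{Y\cap A_2}\leq 2\card{X\cap C},
\]
so that $\card{D}\leq\card{X\cap C}<\card{C}$, a contradiction. By symmetry we may thus assume that $D$ meets $A_2$.

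A vertex of $D\cap A_2$ has the same neighbors in $H$ and $H'$, and none of them is in $A_1\cup C$. So $N_H(A_1\cup C)$ is a separator of $H$. By Lemma~\ref{lem:inside},
\[
j\leq\nu_H(A_1\cup C)\leq\nu_{H'}(A_1)\leq\card{X}\leq j.
\]
Equality holds throughout. In particular $X=N_{H'}(A_1)$, and therefore $X\setminus C\subseteq N_H(A_1\cup C)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use induction on $k$. By Lemma~\ref{lem:cycles_suffice} it suffices to prove the statement on cycles. Let $e$ be an edge of $G$ with ends $s$ and $t$. Put $V=V(G)$, $n=\card{V}$ and $j=k-1$, and call a vertex set \emph{small} if it has at most $(n-j)/2$ elements. All tight sets and moves refer to the graph $G-e$, the sets $R=\{s\}$ and $B=\{t\}$, and this value of $j$.

Let $A$ be non-empty and small, and let $X\subseteq V\setminus A$ have at most $j$ elements. Then $\card{A\cup X}\leq (n+j)/2<n$. By Observation~\ref{obs:resilient}~(iii), at least three edges of $G$ join $A$ to $V\setminus(A\cup X)$. If $e$ is one of them, then $d(A)\leq 2$. Hence every non-empty small set is $(j+1)$-supplied in $G-e$.

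The same size estimate shows that if a non-empty small set has at most $j$ neighbors in a graph on $V$, then these neighbors form a separator. So a $j$-connected graph on $V$ is $j$-attached on every small set.

\medskip
\noindent\textbf{Step 1:} \textit{There is an $s$-$t$ path $Q_0$ in $G-e$ such that $H_0=G-e-E(Q_0)$ is $j$-connected and $t$ lies in no $j$-element separator of $H_0$.}

\smallskip
If $k=1$, any $s$-$t$ path in the connected graph $G-e$ has these properties. Let $k\geq 2$. Choose an edge $f\neq e$ at $t$, and let $t'$ be its other end. The graph $G-t$ is $j$-resilient by Observation~\ref{obs:resilient}~(ii). By induction it contains a $j$-removable $s$-$t'$ path $P$. Let $Q_0$ be $P$ followed by $f$. Then $H_0-t=(G-t)-E(P)$ is $j$-connected, so $t$ lies in no separator of $H_0$ with at most $j$ elements. Since $G-e-f$ is $k$-connected, $t$ has at least $k$ neighbors in $H_0$. Hence $H_0$ is $j$-connected as well.

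\medskip
\noindent\textbf{Step 2:} \textit{There is an $s$-$t$ path $Q_1$ in $G-e$ such that $H_1=G-e-E(Q_1)$ is $j$-connected and every small set that is tight for $Q_1$ contains $t$.}

\smallskip
Put $U=V\setminus N_{H_0}[\{t\}]$. The neighborhood in $H_0$ of a non-empty subset of $U$ separates that subset from $t$. So $H_0$ is $j$-attached on $U$. By Lemma~\ref{lem:eliminate}, moves at small subsets of $U$ lead from $Q_0$ to a path $Q_1$ for which no small subset of $U$ is tight. We apply Lemma~\ref{lem:global} to each of these moves, noting that adding edges creates no new separator. It follows that $H_1$ is $j$-connected and that $t$ lies in no $j$-element separator of $H_1$.

Suppose that a small set $A$ with $t\notin A$ is tight for $Q_1$. Then $N_{H_1}(A)$ is a $j$-element separator of $H_1$, so $t$ has no neighbor in $A$ in the graph $H_1$. The moves added only edges inside $U$ to the path, so every edge of $H_0$ at $t$ belongs to $H_1$. Hence $A\subseteq U$, a contradiction.

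\medskip
\noindent\textbf{Step 3:} \textit{There is an $s$-$t$ path $Q_2$ in $G-e$ such that $H_2=G-e-E(Q_2)$ is $j$-connected and no small set is tight for $Q_2$.}

\smallskip
If no small set is tight for $Q_1$, we take $Q_2=Q_1$. Otherwise let $W$ be inclusion-maximal among the small sets that are tight for $Q_1$. Then $t\in W$, and $H_1$ is $j$-attached on $W$. By Lemma~\ref{lem:eliminate}, moves at subsets of $W$ lead to a path $Q_2$ for which no subset of $W$ is tight. The graph $H_2$ is $j$-connected by Lemma~\ref{lem:global}.

Suppose that a small set $A$ is tight for $Q_2$. Then $A\not\subseteq W$. Let $K\subseteq H_2$ be the graph given by Lemma~\ref{lem:frame} for $Q_1$, $Q_2$ and $S=W$. Recall that $K$ contains every edge of $H_1$ that is not inside $W$. If $A$ missed $W$, we would have $\nu_{H_1}(A)\leq\nu_K(A)\leq j$. Then $A$ would be tight for $Q_1$ without containing $t$. So $A$ meets $W$, and~\eqref{eq:sub} gives
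\[
\nu_{H_1}(A\cup W)\leq\nu_K(A\cup W)\leq\nu_K(A)+\nu_K(W)-\nu_K(A\cap W)\leq j.
\]
Since $A$ and $W$ are small and intersect, $\card{A\cup W}\leq n-j-1$. Hence $D=V\setminus N_{H_1}[A\cup W]$ is non-empty. As $H_1$ is $j$-connected and $N_{H_1}(D)\subseteq N_{H_1}(A\cup W)$, both $A\cup W$ and $D$ are tight for $Q_1$. Their sizes add up to $n-j$, so one of them is small. But $A\cup W$ is not small by the maximality of $W$, and $D$ is not small because $t\notin D$. This contradiction completes Step~3.

\medskip
If $H_2$ had a separator with $j$ elements, then the vertex set of a smallest component left by it would be small and tight for $Q_2$. So no such separator exists. As $n>k$, the graph $H_2$ is $k$-connected, and $Q_2+e$ is a $k$-removable cycle through $e$.
\end{proof}

Theorem~\ref{thm:main}, Observation~\ref{obs:resilient}~(i) and Proposition~\ref{prop:lower} together solve the removable path problem.

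\begin{corollary}
\label{cor:g}
We have $g(k)=k+2$ for every $k\geq 1$. Moreover, every edge of a $(k+2)$-connected graph lies on a $k$-removable cycle.
\end{corollary}

Applying Corollary~\ref{cor:g} repeatedly gives a version for several pairs of vertices. The spanning tree result in~\cite{BBY26} yields the same conclusion from connectivity $k^2+k+2r$.

\begin{corollary}
Let $k,r\geq 1$, and let $s_1,t_1,\dots,s_r,t_r$ be vertices of a $(k+2r)$-connected graph $G$, not necessarily distinct. Then there are edge-disjoint paths $P_1,\dots,P_r$ such that $P_i$ joins $s_i$ and $t_i$ and $G-E(P_1\cup\dots\cup P_r)$ is $k$-connected.
\end{corollary}

\section{Conclusion and Open Problems}
\label{sec:conclusion}

We have shown that a path between two prescribed vertices, or a cycle through a prescribed edge, can be chosen so that deleting its edges lowers the connectivity by at most two. The proof only requires that no $k-1$ vertices and two edges disconnect the graph. We close with four questions that it does not answer.

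First, a move may create chords, and shortening the path along a chord deletes an edge that we do not control. Does every $(k+2)$-connected graph contain an \emph{induced} $k$-removable path between any two vertices? A positive answer would give the optimal function in the theorem of~\cite{KLRW08}.

Second, does every $(k+1)$-connected digraph contain a directed $s$-$t$ path whose arcs can be deleted so that a $k$-connected digraph remains? This would be the vertex analogue of~\cite{Mad81}. Our argument does not carry over directly, as inequality~\eqref{eq:posi} fails for out-neighborhoods.

Third, suppose that $G-X$ is $(l+2)$-edge-connected for every set $X$ of fewer than $k$ vertices. Are any two vertices joined by a path $P$ such that $G-E(P)-X$ is $l$-edge-connected for all these sets $X$? The case $k=1$ is Okamura's theorem, and the case $l=1$ is Theorem~\ref{thm:main}.

Finally, the recursion in Lemma~\ref{lem:eliminate} gives no polynomial bound on the number of moves. We do not know whether the path in Theorem~\ref{thm:main} can be found in polynomial time.

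\end{document}
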